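\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\TR}{TR}
\newcommand{\cO}{\mathscr{O}}
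\newcommand{\cE}{\mathscr{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\id}{\mathrm{id}}

\title[Derived invariance of unipotent homotopy types]{Derived invariance of unipotent homotopy types\\ and the exact range of functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mondal and Reinecke showed that derived equivalent Calabi--Yau $n$-folds over an algebraically closed field of characteristic $p>0$ have the same unipotent homotopy type, and that this type is functorial for Fourier--Mukai transforms if $n>2$ and $p>2$. We extend both results to flat projective schemes over an arbitrary local ring whose structure sheaf has no intermediate cohomology. No condition is placed on the singularities or the canonical bundle. The proof classifies derived rings with cohomology in two degrees by formal groups. We then show that the conditions $n>2$ and $p>2$ are necessary, already for Calabi--Yau varieties: functoriality fails for K3 surfaces in every positive characteristic, and in every dimension $n\ge2$ in characteristic $2$.
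\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we study how much of the unipotent homotopy type of a scheme is determined by its category of perfect complexes. We first recall what is known.

The unipotent homotopy type of a scheme $X$ is the affine stack $\UU(X)=\Spec R\Gamma(X,\cO)$ in the sense of To\"en \cite{Toe06}. Mondal and Reinecke \cite{MR} made it the basis of a homotopy theory for schemes, and asked for which varieties it is a derived invariant \cite[Qn.~1.0.11]{MR}. Over an algebraically closed field $k$ of characteristic $p>0$, they proved two results about Calabi--Yau varieties of dimension $n$. First, derived equivalent Calabi--Yau varieties have isomorphic unipotent homotopy types \cite[Thm.~1.0.12]{MR}. Second, if $n>2$ and $p>2$, then $\UU$ extends to a functor, valued in the homotopy category of stacks, on the category whose morphisms are all Fourier--Mukai kernels \cite[Thm.~1.0.15]{MR}. Both refine the theorem of Antieau and Bragg that the Artin--Mazur formal group of a Calabi--Yau variety is a derived invariant \cite{AB}.

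Some hypothesis on the cohomology of the structure sheaf is needed. Derived invariance fails for abelian threefolds \cite[\S5.3]{MR}, and it can fail when only one of the two varieties is Calabi--Yau \cite{AdB}. Our first result says that the vanishing of the intermediate cohomology is all that one needs.

\begin{definition}
Let $R$ be a local ring with residue field $\kappa$, and let $n\ge2$. We write $\cV_n(R)$ for the category of flat, finitely presented, projective $R$-schemes $X$ whose closed fibre $X_\kappa$ has dimension at most $n$ and satisfies
\[
H^0(X_\kappa,\cO)=\kappa,\qquad H^i(X_\kappa,\cO)=0\quad\text{for }0<i<n.
\]
The category $\cN\cV_n(R)$ has the same objects. Its morphisms from $X$ to $Y$ are the isomorphism classes of $R$-linear exact functors $\Perf(X)\to\Perf(Y)$ of stable $\infty$-categories. Sending $f$ to $f^*$ defines a functor $\cN\colon\cV_n(R)\to\cN\cV_n(R)^{\mathrm{op}}$.
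\end{definition}

\begin{theorem}[Derived invariance]\label{thm:main}
Let $R$ be any local ring and let $n\ge2$.
\begin{enumerate}
\item If $X,Y\in\cV_n(R)$ and there is an $R$-linear equivalence $\Perf(X)\simeq\Perf(Y)$, then $\UU(X)\simeq\UU(Y)$ over $R$. In particular, $R\Gamma(X,\cO)\simeq R\Gamma(Y,\cO)$ as $E_\infty$-algebras over $R$.
\item If $n>2$ and $2\in R^\times$, there is a canonical functor $\widetilde\UU\colon\cN\cV_n(R)^{\mathrm{op}}\to\mathrm{hShv}(R)$ with $\widetilde\UU\circ\cN\simeq\UU$.
\end{enumerate}
\textup{(\textit{cf.} Proposition~\ref{prop:functor}.)}
\end{theorem}

The base may be a ring of mixed characteristic such as $\ZZ_p$, an Artin ring, or an imperfect field, and $X$ need not have a rational point. The class $\cV_n(R)$ contains all flat complete intersections of relative dimension $n$ in projective space, whatever their degrees and singularities. In part (2) we also obtain higher coherence: in residue characteristic $p$, the functor exists with mapping spaces truncated only above degree $\min(n-3,2p-5)$.

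One would like to remove the conditions on $n$ and on the prime $2$ from part (2). Our second result shows that this is impossible, and so determines exactly when the conclusion of \cite[Thm.~1.0.15]{MR} holds. Let $\mathrm{CY}_n\subset\cV_n(k)$ and $\cN\mathrm{CY}_n\subset\cN\cV_n(k)$ be the full subcategories of smooth $n$-folds with trivial canonical bundle.

\begin{theorem}[The exact range of functoriality]\label{thm:sharp}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $n\ge2$. A functor $\widetilde\UU\colon\cN\mathrm{CY}_n^{\mathrm{op}}\to\mathrm{hShv}(k)$ with $\widetilde\UU\circ\cN\simeq\UU$ exists if and only if $n>2$ and $p>2$.

More precisely, if $n=2$ or $p=2$, there is a Calabi--Yau $n$-fold $X$ over $k$ such that the action of $\Aut(X)$ on $\UU(X)\in\mathrm{hShv}(k)$ does not extend to the group of autoequivalences of $\Perf(X)$.
\textup{(\textit{cf.} Propositions~\ref{prop:two} and~\ref{prop:odd}.)}
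\end{theorem}

The negative statement assumes no additivity of $\widetilde\UU$ and no compatibility with other invariants.

The proofs in \cite{MR} compare $\UU(X)$ with a formal sphere $\Sigma^{n-1}BE^\vee$, where $E$ is a one-dimensional formal group, by climbing a Postnikov tower. Over a general base the homotopy sheaves of an affine stack need not be representable \cite[\S5.4]{MR}. We use instead a cell structure indexed by weights, whose cells are perfect complexes and can therefore be controlled over the residue field. Call a derived commutative $R$-algebra $A$ an \emph{$n$-Moore algebra} if the cofibre of $R\to A$ is $L[-n]$ for a finite free module $L$. Theorem~\ref{thm:main} follows from the next result and the argument of Antieau and Bragg.

\begin{theorem}\label{thm:class}
Let $R$ be a local ring and let $n\ge2$. Witt vector cohomology defines a functor from the homotopy category of $n$-Moore algebras over $R$ to the category of commutative formal Lie groups over $R$. This functor is essentially surjective, full and conservative. It is an equivalence if $n>2$ and $2\in R^\times$.
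\textup{(\textit{cf.} Proposition~\ref{prop:class}.)}
\end{theorem}

For Theorem~\ref{thm:sharp}, we attach a scalar $e(g)$ to an automorphism $g$ of a non-ordinary Calabi--Yau variety that acts trivially on $H^n(X,\cO)$. It is a functional cohomology operation in the sense of Steenrod \cite{Ste}, with coefficients in $\alpha_p$, and it depends only on the homotopy class of $\UU(g)$. For $p$ odd, we compute $e$ for translations on elliptic K3 surfaces and show that it can be nonzero, whereas relations among Fourier--Mukai transforms would force it to vanish. For $p=2$, we find two involutions with different invariants which, after composition with one and the same autoequivalence, both become squares.

\subsection*{Further remarks}
Mondal and Reinecke remark that, over an algebraically closed field, their techniques also apply to other smooth proper varieties with the same vanishing \cite[Rmk.~7.2.5]{MR}. They prove the counterpart of Theorem~\ref{thm:class} for $n=1$ and augmented algebras over a field, where non-commutative formal groups appear \cite[\S6.2]{MR}. The stable form of their theory is developed in \cite{MMY}. Our degeneration of Witt vector equations to the kernel of Frobenius follows an idea of Moulinos, Robalo and To\"en \cite{MRT}. A related weight-by-weight comparison between commutative algebra and formal groups was made by Schwede \cite{Schw}. We do not treat base rings that are not local, or varieties with intermediate cohomology.

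\subsection*{Outline of the paper}
Section~\ref{sec:moore} proves Theorems~\ref{thm:class} and~\ref{thm:main}. Section~\ref{sec:e} constructs the invariant $e$ and computes it in two situations. Section~\ref{sec:fail} establishes the relations among autoequivalences and proves Theorem~\ref{thm:sharp}.

\subsection*{Notations and conventions}
We use derived commutative rings, and their graded and filtered versions, as in \cite[\S4]{Rak}. The free algebra functor is $\LSym$, and pushouts are relative tensor products. Coconnective derived rings are the same as cosimplicial rings, and $\Spec$ identifies them contravariantly with affine stacks; see \cite[\S2.1]{MR}. The homotopy category of fpqc stacks over $R$ is $\mathrm{hShv}(R)$. Degrees of complexes are cohomological, and all functors are derived. A space is $(-1)$-connected if it is nonempty. For smooth projective varieties over a field, linear exact functors correspond to Fourier--Mukai kernels \cite{Toe07}, so $\cN\mathrm{CY}_n$ is the category of \cite[Def.~1.0.13]{MR}. We identify a line bundle with the functor of tensoring by it. The coefficient of $t^i$ in a polynomial $q$ is written $[t^i]q$.

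\section{Moore algebras and formal groups}\label{sec:moore}

In this section, $R$ is a local ring and $n\ge2$. Let $p$ be the residue characteristic if that is positive, and any prime greater than $n$ otherwise. Thus $R$ is a $\ZZ_{(p)}$-algebra. We put
\[
d=\min(n-3,\,2p-5).
\]
Then $d\ge-1$, and $d\ge0$ precisely when $n>2$ and $2\in R^\times$.

\subsection{The Cartier module of a Moore algebra}
We recall what we need from Cartier theory \cite[Ch.~IV]{Zink}. The $p$-typical Cartier ring of $R$ consists of the series $\sum V^a[c_{ab}]F^b$ with finitely many terms for each $a$. It acts on the group scheme $W$ of $p$-typical Witt vectors. Let $\Cart(R)$ be the category of $V$-adically complete modules $M$ over this ring such that $V$ is injective and $M/VM$ is finite free over $R$. It is equivalent to the category of commutative formal Lie groups over $R$.

If $\gamma_1,\dots,\gamma_g\in M$ lift a basis of $M/VM$, there are unique $c_{aij}\in R$ with $F\gamma_i=\sum_{a,j}V^a[c_{aij}]\gamma_j$, and these relations present $M$. In other words, if we put
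\[
P(x_1,\dots,x_g)=\Bigl(Fx_i-\sum_{a,j}V^a[c_{aij}]x_j\Bigr)_{1\le i\le g},
\]
then for every $M'\in\Cart(R)$ we have
\begin{equation}\label{eq:hom}
\Hom(M,M')=\ker\bigl(P\colon M'^g\to M'^g\bigr).
\end{equation}

\begin{lemma}\label{lem:witt}
Let $A$ be an $n$-Moore algebra. Then $H^i(\Spec A,W)=0$ for $i\ne0,n$. The module $\MM(A):=H^n(\Spec A,W)$ lies in $\Cart(R)$, and $\MM(A)/V\MM(A)=H^n(A)$.
\end{lemma}

\begin{proof}
Put $Y=\Spec A$ and use the sequences $0\to W_r\xrightarrow{V}W_{r+1}\to\GG_a\to0$. Since $n\ge2$, induction shows that $H^i(Y,W_r)=0$ for $i\ne0,n$, that these sequences stay exact on $H^0$ and $H^n$, and that the restriction maps are surjective on cohomology. Now pass to the limit over $r$.
\end{proof}

For $X\in\cV_n(R)$, the complex $R\Gamma(X,\cO)$ is perfect and commutes with base change, so it is an $n$-Moore algebra. Its Cartier module $H^n(X,W)$ is that of the Artin--Mazur formal group \cite{AM}.

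\begin{construction}\label{con:C}
Let $M\in\Cart(R)$, and choose $\gamma_i$ and $P$ as above. We regard $P$ as an endomorphism of $W^g=\Spec R[x_{ia}]$. Consider two increasing filtrations on this polynomial ring. In the first $x_{ia}$ has weight $p^a$, and in the second it has weight $p^{a+1}$. Witt vector addition is homogeneous for both. For the first filtration, the $a$-th component of $Fx_i$ is homogeneous of weight $p^{a+1}$, while that of $V^b[c]x_j$ has weight at most $p^a$. Hence $P^*$ maps the second filtration into the first, and its associated graded map is $F^*$.

We apply this to the standard simplicial model of $K(W^g,n)$, whose terms are powers of $W^g$, and totalize. The result is a map $P^*\colon\Lambda'\to\Lambda$ of filtered derived rings, both with underlying ring $R\Gamma(K(W^g,n),\cO)$. Define the filtered derived ring
\[
C_M=\Lambda\otimes_{\Lambda'}R .
\]
We have $\Fil_0C_M=R$ and $\Fil_1C_M=R\oplus R^g[-n]$. The normalized complexes of $\gr_w\Lambda$ and $\gr_w\Lambda'$ consist of finite free modules. They vanish above degree $nw$, because they come from polynomial functors of degree at most $w$. The reduced bar construction is finite in each weight. So each $\gr_wC_M$ is perfect and commutes with base change.
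\end{construction}

\begin{lemma}\label{lem:C}
Let $B$ be an $n$-Moore algebra. Then $\pi_0\Map(C_M,B)=\Hom(M,\MM(B))$, naturally in $B$, and $\pi_i\Map(C_M,B)=0$ for $1\le i\le n-2$. The map $C_M\to B$ attached to $u\colon M\to\MM(B)$ induces $u$ modulo $V$ on $H^n(\Fil_1C_M)=M/VM$.
\end{lemma}

\begin{proof}
The stack $K(W^g,n)$ is affine, since it is obtained by limits from the stacks $K(\GG_a,m)$. Thus $\Map(C_M,B)$ is the space underlying the fibre of $P$ on $R\Gamma(\Spec B,W^g)[n]$. Lemma~\ref{lem:witt} and \eqref{eq:hom} give its homotopy groups. The last claim holds because the weight one part comes from the coordinates $x_{i0}$, that is, from $W^g\to\GG_a^g$.
\end{proof}

\subsection{A cell structure indexed by weights}
We will obtain Moore algebras from $C_M$ by killing the weights $w\ge2$ one at a time. Here we bound the degrees of the cells that are needed. For a complex $K$, we write $K(w)$ for $K$ placed in weight $w$.

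\begin{construction}
Put $G_1=\gr C_M$. For $w\ge2$, let $K_w$ be the weight $w$ part of $G_{w-1}$, and set
\[
G_w=G_{w-1}\otimes_{\LSym(K_w(w))}R .
\]
This step leaves the weights below $w$ unchanged and kills weight $w$. So $G_\infty=\varinjlim G_w$ is $R\oplus R^g[-n]$, concentrated in weights $0$ and $1$. Derived symmetric powers preserve perfect complexes and commute with base change. By induction, the $K_w$ are perfect and commute with base change.
\end{construction}

For an augmented derived algebra $D$ over a field $k$, let $Q(D)=k\otimes_DL_{D/k}$. The functor $Q$ preserves colimits, and $Q(\LSym K)=K$.

\begin{lemma}\label{lem:Q}
Let $k$ be algebraically closed and let $r\ge1$. If the augmentation ideal of $D$ has cohomology only in degrees $>r$, then $Q(D)$ has cohomology only in degrees $\ge r$.
\end{lemma}

\begin{proof}
For a pointed affine stack $Z$, write $Q(Z)=Q(R\Gamma(Z,\cO))$. For a fibre sequence $Z''\to Z\to Z'$ of pointed connected affine stacks, \cite[Cor.~2.3.5]{MR} gives
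\[
R\Gamma(Z'',\cO)=R\Gamma(Z,\cO)\otimes_{R\Gamma(Z',\cO)}k .
\]
So there is a cofibre sequence $Q(Z')\to Q(Z)\to Q(Z'')$.

We have $Q(K(\GG_a,i))=k[-i]$. If $H$ is the kernel of a surjective endomorphism of $\GG_a$, it follows that $Q(K(H,i))$ lies in degrees $\ge i-1$. A commutative unipotent group scheme of finite type is an iterated extension of such groups and copies of $\GG_a$. An arbitrary one is the limit of its quotients of finite type, and $Q(K(-,i))$ turns this limit into a filtered colimit. Hence $Q(K(H,i))$ lies in degrees $\ge i-1$ for every commutative unipotent $H$.

The stack $Z=\Spec D$ is $r$-connected with unipotent homotopy group schemes, and $D=\varinjlim R\Gamma(\tau_{\le i}Z,\cO)$; see \cite[Thm.~2.1.17, Props.~2.1.19 and~3.2.11]{MR}. We conclude by induction along the Postnikov tower.
\end{proof}

\begin{proposition}\label{prop:cells}
Each $K_w$ is represented by a bounded complex of finite free modules in degrees $\ge n+d+2$. Consequently, if $N$ is a complex with cohomology in degrees $\le n$, then $\Map(K_w,N)$ is $(d+1)$-connected and $\Map(K_w,N[1])$ is connected.
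\end{proposition}

\begin{proof}
The second sentence follows from the first. For the first, minimal resolutions and base change reduce us to the case where $R=k$ is an algebraically closed field.

The map $F\colon W\to W$ is faithfully flat, and its kernel is the divided power hull $\GG_a^\sharp$ of the origin in $\GG_a$ \cite[Lem.~3.2.6]{Dri}. By \cite[Cor.~2.3.5]{MR} again, $G_1=R\Gamma(K((\GG_a^\sharp)^g,n),\cO)$. The simplicial model therefore gives
\[
H^i(G_1)=\bigoplus_{r\ge0}\bigl(\pi_i\LSym^r(k^g[n])\bigr)^\vee .
\]
For $r\ge1$, the complex $\LSym^r(k^g[n])$ is $(n+2r-2)$-connective \cite[Prop.~25.2.4.1]{SAG}. For $r<p$ it is a summand of a tensor power, so it is $nr$-connective. Thus the terms with $r\ge2$ occur only in degrees at least $\min(2n,n+2p-2)=n+d+3$. The map $G_1\to G_\infty$ is surjective on cohomology, so its fibre lies in degrees $\ge n+d+3$.

Put $D_w=k\otimes_{G_1}G_w$ for $1\le w\le\infty$. The functor $k\otimes_{G_1}-$ preserves coconnective modules \cite[Lem.~2.2.25]{MR}. So the fibre of $k\to D_\infty$ lies in degrees $\ge n+d+3$, and the augmentation ideal of $D_\infty$ lies in degrees $\ge n+d+2$. By Lemma~\ref{lem:Q}, $Q(D_\infty)$ lies in degrees $\ge n+d+1$.

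Finally, $Q(D_1)=0$, and there are cofibre sequences $K_w\to Q(D_{w-1})\to Q(D_w)$. The first map vanishes, because $Q(D_{w-1})$ has weights less than $w$. Hence $Q(D_\infty)=\bigoplus_wK_w[1]$, which gives the bound.
\end{proof}

\subsection{The classification}

\begin{proposition}\label{prop:class}
\begin{enumerate}
\item Every $M\in\Cart(R)$ is isomorphic to $\MM(A)$ for some $n$-Moore algebra $A$.
\item For $n$-Moore algebras $A$ and $B$, the fibres of $\Map(A,B)\to\Hom(\MM(A),\MM(B))$ are $d$-connected.
\item A map of $n$-Moore algebras is an isomorphism if it induces an isomorphism on $\MM$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (3) holds because $\MM(A)/V\MM(A)=H^n(A)$.

Let $M\in\Cart(R)$. We build filtered derived rings $C_M=C_1\to C_2\to\cdots$ with $\gr C_w=G_w$. Given $C_{w-1}$, there is a cofibre sequence
\[
\Fil_1C_M=\Fil_{w-1}C_{w-1}\longrightarrow\Fil_wC_{w-1}\longrightarrow K_w .
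\]
It splits by Proposition~\ref{prop:cells}. Any section $K_w\to\Fil_wC_{w-1}$ defines a filtered map $\LSym(K_w(w))\to C_{w-1}$, and we set
\begin{equation}\label{eq:push}
C_w=C_{w-1}\otimes_{\LSym(K_w(w))}R .
\end{equation}
Let $C_\infty$ be the derived ring underlying $\varinjlim C_w$. Then $\Fil_1C_M\to C_\infty$ is an isomorphism, so $C_\infty$ is an $n$-Moore algebra. By Lemma~\ref{lem:C}, the map $C_M\to C_\infty$ gives a homomorphism $M\to\MM(C_\infty)$. It is bijective modulo $V$, hence bijective. This proves (1).

For (2), take $M=\MM(A)$, and let $C_M\to A$ correspond to the identity. It restricts to an isomorphism $\Fil_1C_M\to A$. Suppose that it has been extended to $C_{w-1}$. Then the fibre of $\Fil_wC_{w-1}\to A$ maps isomorphically to $K_w$. We use this fibre as our section. Its composite with the map to $A$ comes with a nullhomotopy, so the map extends to $C_w$. In the limit we obtain $C_\infty\simeq A$, and hence
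\[
\Map(A,B)=\varprojlim_w\Map(C_w,B).
\]
By \eqref{eq:push}, the map $\Map(C_w,B)\to\Map(C_{w-1},B)$ is a base change of $*\to\Map(K_w,B)$. By Proposition~\ref{prop:cells}, its fibres are $d$-connected. This property passes to limits of towers of spaces, so $\Map(A,B)\to\Map(C_M,B)$ has $d$-connected fibres. Since $d\le n-2$, Lemma~\ref{lem:C} completes the proof.
\end{proof}

This proves Theorem~\ref{thm:class}. Taking $B=R$, we also see that $\UU(X)$ has an $R$-point for every $X\in\cV_n(R)$.

\subsection{Derived invariance}
For smooth proper varieties over a perfect field, the next lemma is due to Antieau and Bragg \cite{AB}. Their argument adapts as follows.

\begin{lemma}\label{lem:TR}
The functor $X\mapsto H^n(X,W)$ on $\cV_n(R)^{\mathrm{op}}$ extends to a functor $\cN\cV_n(R)\to\Cart(R)$.
\end{lemma}

\begin{proof}
We use the spectra $\TR^r(X)=\TR^r(\Perf(X);p)$. An $R$-linear exact functor induces maps of $\TR^r(R)$-modules that commute with restriction, $F$ and $V$. These spectra satisfy Zariski descent \cite{BM}. For a commutative ring $S$, the spectrum $\TR^r(S)$ is connective and $\pi_0\TR^r(S)=W_r(S)$, compatibly with all the operators \cite{HM}. This gives a natural map $\TR^r(X)\to R\Gamma(X,W_r)$.

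Choose $n+1$ homogeneous forms without a common zero on $X_\kappa$, and lift them to $R$. By properness the lifts have no common zero on $X$. So $X$ is covered by $n+1$ affine opens. Computing with this cover, we see that the fibre of $\TR^r(X)\to R\Gamma(X,W_r)$ is $(1-n)$-connective. Hence
\[
H^n(X,W)=\varprojlim_r\pi_{-n}\TR^r(X).
\]
An $R$-linear exact functor thus acts on $H^n(-,W)$ by a $W(R)$-linear map that commutes with $F$ and $V$. Such a map is $V$-adically continuous, so it is a morphism in $\Cart(R)$.
\end{proof}

\begin{proposition}\label{prop:functor}
Let $X,Y\in\cV_n(R)$. For every $R$-linear exact functor $\Phi\colon\Perf(X)\to\Perf(Y)$, there is a map $\UU(Y)\to\UU(X)$ that induces the action of $\Phi$ on $H^n(-,W)$. The space of such maps is $d$-connected. All of them are isomorphisms if $\Phi$ is an equivalence.
\end{proposition}

\begin{proof}
Combine Lemma~\ref{lem:TR} with Proposition~\ref{prop:class}.
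\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is contained in Proposition~\ref{prop:functor}. In part (2) we have $d\ge0$. By Proposition~\ref{prop:class}, the functor $\MM$ becomes an equivalence once the mapping spaces between $n$-Moore algebras are $d$-truncated. Let $\widetilde\UU$ be the composite of the functor of Lemma~\ref{lem:TR}, the inverse of this equivalence, and $\Spec$. This also proves the coherence claimed after the theorem.
\end{proof}

\section{A secondary invariant of automorphisms}\label{sec:e}

From now on, $k$ is an algebraically closed field of characteristic $p>0$. In this section we construct an invariant of self-maps of $\UU(X)$ when $n=2$ or $p=2$, and we show that it can be nonzero.

\subsection{Construction of the invariant}
Let $R$ be a perfect $\FF_p$-algebra. For a coconnective derived $R$-algebra $A$ with Frobenius $\varphi$, put
\[
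\alpha(A)=\fib(\varphi\colon A\to\varphi_*A)=R\Gamma(\Spec A,\alpha_p).
\]
This is an $A$-module and a non-unital $E_\infty$-algebra over $R$. If $\bar x\in A$ is the image of $x\in\alpha(A)$, then $x\cdot y=\bar x\cdot y$. The functor $\alpha$ preserves limits, and $\alpha(R)=0$.

\begin{definition}
Let $n\ge1$. We call $A$ a \emph{non-ordinary $n$-sphere} over $R$ if the cofibre of $R\to A$ is $L[-n]$, with $L$ free of rank one, and $\varphi$ acts by zero on $L$. We write $\chi\colon\pi_0\Aut(A)\to R^\times$ for the action on $L$.
\end{definition}

For such an $A$, the only cohomology groups of $\alpha(A)$ are $H^n=L$ and $H^{n+1}=\varphi_*L$.

\begin{construction}
Assume that $n=2$ or $p=2$. There is a map of pointed spaces, natural in $A$,
\[
\theta\colon\Omega^\infty(\alpha(A)[n])\longrightarrow\Omega^\infty(\alpha(A)[n+2]).
\]
For $p$ odd it is $x\mapsto\bar x\cdot x$. For $p=2$ it represents the Steenrod operation $\Sq^2$ of a non-unital $E_\infty$-algebra \cite{May}. We recall that $\Sq^2$ commutes with suspension, vanishes in degree $1$, is the square in degree $2$, and satisfies $\Sq^2(ax)=a^2\Sq^2(x)$ for $a\in R$.

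Let $A$ be a non-ordinary $n$-sphere, and fix a generator $x$ of $L$. The source of $\theta$ is the discrete set $L$. The target is connected, with fundamental group $\varphi_*L$. So the set $\mathcal T$ of homotopy classes of paths from $0$ to $\theta(x)$ is a torsor under $\varphi_*L$. An automorphism $g$ of $A$ with $\chi(g)=1$ fixes $x$ and acts trivially on $\varphi_*L$. It therefore acts on $\mathcal T$ by a translation, which we denote by $e(g)$. Identifying $\varphi_*L$ with $L$ as a group, we obtain a homomorphism
\[
e\colon\ker(\chi)\longrightarrow L .
\]
It is compatible with base change along maps of perfect rings.
\end{construction}

\begin{lemma}\label{lem:torus}
Let $g\in\ker(\chi)$, and let $A^g$ be the equalizer of $g$ and the identity.
\begin{enumerate}
\item The class $x$ lifts uniquely to $\tilde x\in H^n(\alpha(A^g))$. We have $H^{n+2}(\alpha(A^g))=\varphi_*L$ and $\theta(\tilde x)=\pm e(g)$.
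\item If $p=2$, then $e(hgh^{-1})=\chi(h)^{-3}e(g)$ for all $h\in\pi_0\Aut(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cohomology groups are read off from $\alpha(A^g)=\fib(g-1)$. The class $\theta(\tilde x)$ is given by the point $\theta(x)$ and the natural path from $\theta(x)$ to $g\theta(x)$. If we contract $\theta(x)$ along some $\tau\in\mathcal T$, this path becomes the loop formed by $\tau$ and $g\tau$. This proves (1).

For (2), the map $h$ identifies $A^g$ with $A^{hgh^{-1}}$. It multiplies both $x$ and $e(g)\in L$ by $\chi(h)$. On the other hand, scaling $\tilde x$ by $a$ multiplies $\theta(\tilde x)$ by $a^2$ in $\varphi_*L$, that is, by $a^4$ in $L$. So $\chi(h)e(g)=\chi(h)^4e(hgh^{-1})$.
\end{proof}

\subsection{Suspensions of a supersingular elliptic curve}
In this subsection $p=2$. For a derived $k$-algebra $A$, let $SA=k\times_Ak$. This corresponds to the unreduced suspension of $\Spec A$. We call the automorphism of $SA$ that exchanges the two copies of $k$ the \emph{flip}.

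\begin{proposition}\label{prop:flip}
Let $E$ be a supersingular elliptic curve over $k$, and let $r\ge1$. Then $S^rR\Gamma(E,\cO)$ is a non-ordinary $(r+1)$-sphere.
\begin{enumerate}
\item An automorphism of it that is induced by an involution of $E$ has $e=0$.
\item The automorphism induced by the flip of $SR\Gamma(E,\cO)$ has $e\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim is clear. Involutions lie in $\ker(\chi)$, because $p=2$. For an automorphism $g$ of $A$, we have $\alpha((SA)^{Sg})=0\times_{\alpha(A^g)}0$. Since $\Sq^2$ commutes with suspension, Lemma~\ref{lem:torus} shows that $e(Sg)$ vanishes if and only if $e(g)$ does. Part (1) follows, since $\Sq^2$ vanishes in degree $1$.

For (2) we may take $r=1$. Put $I=\alpha(R\Gamma(E,\cO))$. Then $\alpha(SR\Gamma(E,\cO))$ is the cotensor of $I$ with the pointed space $[0,1]/\{0,1\}$, and the flip acts by reflecting the interval. The pointed mapping torus of this reflection is $\mathbf{RP}^2$. So the cohomology algebra in Lemma~\ref{lem:torus} is $H^*(I)\otimes\widetilde H^*(\mathbf{RP}^2,\FF_2)$. In it $\tilde x=y\otimes a$, where $y$ and $a$ are nonzero classes of degree $1$. Thus $\theta(\tilde x)=y^2\otimes a^2$, and $a^2\ne0$.

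It remains to see that $y^2\ne0$. We have $I=R\Gamma(E,\mathscr B)[-1]$, where $\mathscr B=\varphi_*\cO/\cO$ is a line bundle of degree $0$. The class $y$ is a nonzero section of $\mathscr B$, hence a trivialization. Its image $\bar y$ generates $H^1(E,\cO)$. So $y^2=\bar y\cdot y$ generates $H^1(E,\mathscr B)$.
\end{proof}

Suspensions arise from degenerate double covers. Given a line bundle $\cL$ on $Z$ and sections $a$ of $\cL$ and $b$ of $\cL^2$, the equation $y^2+ay=b$ defines a double cover of $Z$. Its structure sheaf is $\cO\oplus\cL^{-1}$, and its \emph{covering involution} is $y\mapsto y+a$. We regard the coordinate $u$ on $\PP^1$ as the section of $\cO(2)$ that vanishes at $0$ and $\infty$.

\begin{lemma}\label{lem:susp}
Let $Y\to Z$ be the double cover $y^2+ay=b$, and assume that $R\Gamma(Z,\cO)=k$.
\begin{enumerate}
\item If $b=0$ and $a$ defines a Cartier divisor $D$, then $R\Gamma(Y,\cO)=SR\Gamma(D,\cO)$, and the covering involution acts as the flip.
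\item If $Y'\to Z\times\PP^1$ is the double cover $y^2+uay=u^2b$, then $R\Gamma(Y',\cO)=SR\Gamma(Y,\cO)$, compatibly with the covering involutions.
\end{enumerate}
Both identifications are natural for automorphisms of $(Z,\cL,a,b)$.
\end{lemma}

\begin{proof}
In (1), $Y$ consists of two copies of $Z$ glued along $D$, and the involution exchanges them. In (2), the substitution $y\mapsto uy$ identifies $\cO_{Y'}$ with
\[
\cO_{Y\times\PP^1}\times_{\cO_{Y\times\{0,\infty\}}}\cO_{Z\times\{0,\infty\}} .
\]
With $A=R\Gamma(Y,\cO)$, its global sections are $A\times_{A\times A}(k\times k)=k\times_Ak$.
\end{proof}

\subsection{Translations on elliptic K3 surfaces}\label{sec:K3}
In this subsection $p=2m+1$ is odd. Let $t$ be the coordinate on $\PP^1$. For polynomials $a_2,a_3,a_4\in k[t]$ with $\deg a_i\le2i$, let $\pi\colon X\to\PP^1$ be the Weierstrass fibration
\begin{equation}\label{eq:W}
y^2=f,\qquad f=x^3+a_2x^2+a_4x+a_3^2 .
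\end{equation}
It has two disjoint sections: the section $s_0$ at infinity, and $s=(0,a_3)$. We have $\cL:=R^1\pi_*\cO=\cO(-2)$, so $X$ is a K3 surface if it is smooth. Define
\[
h=[x^{p-1}]f^m,\qquad\mu=a_3\cdot[x^p]f^m .
\]
These are polynomials in $t$ of degrees at most $2p-2$ and $2p$. The first is the Hasse invariant of the fibres, and the second is closely related to Voloch's $p$-descent map \cite{Vol}. We write $h_i=[t^i]h$. For any $q\in k[t]$, write $q=q_-+t^pq_+$ with $\deg q_-<p$, and put
\[
\beta(\mu,h)=[t^{p-1}](\mu_-h_+-\mu_+h_-).
\]

\begin{proposition}\label{prop:formula}
Assume that $X$ and the generic fibre of $\pi$ are smooth, and that $h_{p-1}=0$. Then $R\Gamma(X,\cO)$ is a non-ordinary $2$-sphere. The translation $g$ by $s$ satisfies $\chi(g^*)=1$, and $e(g^*)\ne0$ if and only if $\beta(\mu,h)\ne0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Frobenius.} Put $\cE=R^1\pi_*\cO(-s_0-s)$. We compute it with the cover of $X$ by $X\smallsetminus s_0$ and $X\smallsetminus\{x=0\}$. Locally on the base, $\cE$ is the free module on the $x^i$ and $yx^i$ ($i\in\ZZ$), modulo the elements $x^i$ ($i\ne0$), $yx^i$ ($i\ne-1,0$) and $y-a_3$. Hence $\cE=\cO\,\epsilon_0\oplus\cO(-2)\,\epsilon_1$, where $\epsilon_0$ and $\epsilon_1$ are the classes of $1$ and $y/x$, and $\cL=\cE/\cO\epsilon_0$. From $(y/x)^p=yf^m/x^p$ we get
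\[
\varphi(\epsilon_0)=\epsilon_0,\qquad\varphi(\epsilon_1)=h\epsilon_1+\mu\epsilon_0 .
\]
So $\varphi$ multiplies the generator $t^{-1}\epsilon_1$ of $H^2(X,\cO)=H^1(\PP^1,\cL)$ by $h_{p-1}=0$. We use this generator, denoted $z$, to define $\mathcal T$. Translations preserve the invariant differential, so they act trivially on $\cL$. Thus $\chi(g^*)=1$.

\emph{Step 2: a section gives a point of $\mathcal T$.} We work in the symmetric monoidal $\infty$-category of quasi-coherent complexes $N$ on $\PP^1$ with a map $\varphi\colon N\to\varphi_*N$. Let $\alpha(N)$ be the fibre of $\varphi$ on $R\Gamma(\PP^1,N)$. There is a natural pairing $R\Gamma(\PP^1,N)\otimes\alpha(N')\to\alpha(N\otimes N')$. On cochains it is given, up to sign, by $v\cdot(w,w')=(v\otimes w,\varphi(v)\otimes w')$. The formula $v\mapsto\bar v\cdot v$ then defines a natural map
\[
q\colon\Omega^\infty(\alpha(N)[2])\longrightarrow\Omega^\infty(\alpha(\Sym^2N)[4]),
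\]
where $\Sym^2N$ is the symmetric summand of $N\otimes N$. For the commutative algebra $\cR=\pi_*\cO_X$, the map $\theta$ is $q$ followed by the multiplication $\Sym^2\cR\to\cR$.

For a section $\sigma$, put $I_\sigma=\pi_*\cO(-\sigma)\simeq\cL[-1]$. Since $\alpha(\cO)=0$, the map $\alpha(I_\sigma)\to\alpha(\cR)$ is an isomorphism. So $z$ lifts canonically to $\alpha(I_\sigma)$. Moreover $\Sym^2I_\sigma=(\wedge^2\cL)[-2]=0$. This gives a nullhomotopy of $\theta(z)$, that is, a point $\tau(\sigma)\in\mathcal T$. By naturality $g^*\tau(s)=\tau(s_0)$. Therefore $e(g^*)=\tau(s_0)-\tau(s)$.

\emph{Step 3: comparing the two points.} Put $J=\pi_*\cO(-s_0-s)=\cE[-1]$. As the sections are disjoint, $\cR$ is the pushout of $I_{s_0}\leftarrow J\to I_s$. Again $\alpha(J)=\alpha(\cR)$. Applying $\Sym^2$ to the pushout square gives a square with two zero corners, hence a map
\[
\delta\colon(\Sym^2J)[1]\longrightarrow\Sym^2\cR\longrightarrow\cR\longrightarrow\cL[-1].
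\]
Under the isomorphism $\alpha(\cR)=\alpha(\cL[-1])$, the loop $\tau(s_0)-\tau(s)$ is, up to sign, the image under $\delta$ of $q(z)\in H^4(\alpha(\Sym^2J))$.

We claim that $\delta$ is an isomorphism. This can be checked locally and without Frobenius. After splitting $\cE$, the diagram $I_{s_0}\leftarrow J\to I_s$ is the direct sum of $0\leftarrow\cO[-1]\to0$ and the constant diagram on $\cL[-1]$. The first summand has pushout $\cO$, which is the unit summand of $\cR=\cO\oplus\cL[-1]$. Only the cross term contributes to $\Sym^2J$, and the cross term of the square is again a pushout square. So $(\Sym^2J)[1]$ maps isomorphically to the summand $\cO\otimes\cL[-1]$ of $\Sym^2\cR$. Multiplication maps this summand isomorphically to $\cL[-1]$, which proves the claim.

Thus $e(g^*)\ne0$ if and only if $q(z)$ is nonzero in
\[
H^4(\alpha(\Sym^2J))=H^2(\alpha(\wedge^2\cE))=H^1(\PP^1,\wedge^2\cE).
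\]

\emph{Step 4: a \v Cech computation.} On the standard cover of $\PP^1$, the class $z\in H^1(\alpha(\cE))$ is represented by the $1$-cochain $\xi=t^{-1}\epsilon_1$ together with the $0$-cochain
\[
\eta_0=h_+\epsilon_1+\mu_+\epsilon_0,\qquad\eta_\infty=-t^{-p}(h_-\epsilon_1+\mu_-\epsilon_0).
\]
Indeed $\varphi(\xi)=\eta_0-\eta_\infty$, and $\eta_\infty$ is regular at $\infty$ because $\deg h_-\le p-2$. Up to sign, $q(z)$ is represented by
\[
\varphi(\xi)\wedge\eta_\infty=\eta_0\wedge\eta_\infty=t^{-p}(\mu_-h_+-\mu_+h_-)\,\epsilon_0\wedge\epsilon_1 .
\]
Its class in $H^1(\PP^1,\cO(-2))$ is the coefficient of $t^{-1}$, which is $\beta(\mu,h)$.
\end{proof}

To see that $\beta$ can be nonzero for every odd $p$, we differentiate it at a degenerate surface. The derivative is given by the following identity.

\begin{lemma}\label{lem:ss}
Let $c\in k[t]$ be a monic cubic such that $y^2=c$ is a supersingular elliptic curve, and put $h=c^m$. Then $h_{p-1}=0$, $h_{p-2}\ne0$ and $\beta(ch,h)=-h_{p-2}^2$.
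\end{lemma}

\begin{proof}
The equality $h_{p-1}=0$ is the criterion for supersingularity. So $\deg(ch_-)\le p+1$, and $\rho:=(ch_-)_+$ has the form $h_{p-2}t+\rho_0$. For $\mu=ch$ we have $\mu_-=ch_--t^p\rho$ and $\mu_+=ch_++\rho$. Hence $\mu_-h_+-\mu_+h_-=-\rho h$. Its coefficient of $t^{p-1}$ is $-h_{p-2}^2$.

Suppose that $h_{p-2}=0$. The operator $D(q)=2cq'+c'q$ commutes with multiplication by $t^p$ and kills $h$. So $D(h_-)=-t^pD(h_+)$. The left side has degree less than $p$, so $D(h_+)=0$. Then $(ch_+^2)'=0$, and $ch_+^2$ is a $p$-th power. As $c$ has three simple roots and $h_+\ne0$, this forces $\deg h_+\ge3m$. But $\deg h_+=3m-p$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:exist}
For every odd $p$, there is a smooth surface \eqref{eq:W} with smooth generic fibre such that $h_{p-1}=0$ and $\beta(\mu,h)\ne0$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the affine space of triples $(a_2,a_3,a_4)$, and let $\mathcal H\subset\mathcal A$ be the hypersurface $h_{p-1}=0$. With $c$ as in Lemma~\ref{lem:ss}, consider the point $o=(c,0,0)$. There $f=x^2(x+c)$ and $h=c^m$, so $o\in\mathcal H$. The derivative of $h_{p-1}$ in the direction $(tc,0,0)$ is $mh_{p-2}\ne0$. So $\mathcal H$ is smooth at $o$.

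At the point $(c,\varepsilon c^2,0)$, where $\varepsilon^2=0$, the polynomial $f$ is unchanged and $\mu=\varepsilon m\,c^{m+1}$. So this tangent vector lies in $\mathcal H$, and on it $\beta=-\varepsilon m\,h_{p-2}^2\ne0$. Hence $\beta$ does not vanish identically on the irreducible component $\mathcal H_0$ of $\mathcal H$ through $o$.

We next show that a general point of $\mathcal H_0$ gives a smooth surface. A singular point lies off $s_0$ and satisfies $y=f=\partial_xf=\partial_tf=0$. There are two cases.

If $x=0$ there, then $a_3$ and $a_4$ have a common zero on $\PP^1$. This condition defines an irreducible divisor $\Sigma_1\subset\mathcal A$. It contains $(t^2,0,0)$, where $h=t^{p-1}$.

At a given point $(t,x)$ with $x\ne0$, the three equations are independent affine-linear conditions on $(a_2,a_4)$, for each $a_3$. So the triples that have a singular point with $x\ne0$ have irreducible closure $\Sigma_2\ne\mathcal A$. It contains $(2t^2,0,t^4)$, where $f=x(x+t^2)^2$ and $h=\pm t^{p-1}$.

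Thus neither $\Sigma_i$ is contained in $\mathcal H$. Since $\mathcal H_0$ is a divisor and the $\Sigma_i$ are irreducible proper closed subsets, $\mathcal H_0$ is contained in neither. So a general point of $\mathcal H_0$ gives a smooth $X$ with $\beta\ne0$. If the generic fibre were regular but not smooth, it would be geometrically cuspidal. We would then have $h=0$, and so $\beta=0$.
\end{proof}

\section{The failure of functoriality}\label{sec:fail}

Let $X$ be a Calabi--Yau variety over $k$, and put $A=R\Gamma(X,\cO)$. Let $\Aut\Perf(X)$ be the group of isomorphism classes of $k$-linear autoequivalences. A functor $\widetilde\UU$ as in Theorem~\ref{thm:sharp} would give a homomorphism
\[
\rho\colon\Aut\Perf(X)\longrightarrow\pi_0\Aut(A)\quad\text{with}\quad\rho(g^*)=g^*\ \text{ for all }g\in\Aut(X).
\]
We call such a homomorphism an \emph{extension}. In this section we find varieties that admit none.

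\subsection{Square roots of covering involutions}
The next lemma is a form of Mukai's relation for the square of the Fourier transform \cite{Muk}. Its proof is a special case of the factorization of spherical twists due to Halpern-Leistner and Shipman \cite[Thm.~4.14]{HLS}. We include the argument, as we need it in characteristic $2$.

\begin{lemma}\label{lem:sqrt}
Let $r\colon Z\to B$ be the projectivization of a rank two vector bundle on a smooth projective variety. Let $f\colon X\to Z$ be a finite flat separable double cover, with $X$ smooth and $f_*\cO_X/\cO_Z\simeq\omega_Z$. Let $\iota$ be its involution. Put $\pi=rf$, $H=f^*\cO(1)$ and $T=\Cone(\pi^*\pi_*\to\id)$. Then $T$ is an autoequivalence, and
\[
(TH)^2\simeq\iota^*\circ f^*(\omega_Z(2))\,[1].
\]
\end{lemma}

\begin{proof}
Put $P_1=r^*r_*$ and $P_2=\cO(1)\circ P_1\circ\cO(-1)$. By the projective bundle formula, the composite $\Cone(P_1\to\id)\circ\Cone(P_2\to\id)$ is zero. So the identity of $\Perf(Z)$ is the pushout of $P_1\leftarrow P_1P_2\to P_2$.

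The line bundle $\omega_Z(1)$ has degree $-1$ on the fibres of $r$, so $P_1\circ\omega_Z\circ P_2=0$. Hence the unit map $P_1P_2\to P_1f_*f^*P_2$ is an isomorphism. By the triangle identities, $f^*f_*$ is then the pushout of the counit maps
\[
f^*P_1f_*\longleftarrow(f^*P_1f_*)(f^*P_2f_*)\longrightarrow f^*P_2f_* .
\]
This says that $T\circ HTH^{-1}\simeq\Cone(f^*f_*\to\id)$.

The kernel of the last functor is $\mathscr I[1]$, where $\mathscr I$ is the ideal of the diagonal in $X\times_ZX$. If $y$ and $y'$ are local generators of the double cover on the two factors, then $\mathscr I$ is generated by $y'-y$. It is therefore the line bundle $f^*(f_*\cO_X/\cO_Z)=f^*\omega_Z$ on the graph of $\iota$. Composing with $H^2$ gives the formula. In particular $TH$ is invertible, and so is $T$.
\end{proof}

\subsection{Characteristic two}
In this subsection $p=2$.

\begin{lemma}\label{lem:crit}
Let $X$ be a Calabi--Yau variety such that $A$ is a non-ordinary sphere. Suppose that we are given involutions $\iota_1,\iota_2$ of $X$ and autoequivalences $\Phi_1,\Phi_2,\zeta$ such that $\zeta$ commutes with both $\iota_j^*$ and $\Phi_j^2\simeq\iota_j^*\zeta$. If $e(\iota_1^*)\ne e(\iota_2^*)$, then $X$ admits no extension.
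\end{lemma}

\begin{proof}
Let $\rho$ be an extension and put $\phi_j=\rho(\Phi_j)$. Since $\chi(\iota_j^*)=1$, we have $\chi(\phi_j)^2=\chi(\rho(\zeta))$. Square roots in $k$ are unique, so $\chi(\phi_1)=\chi(\phi_2)=:a$. One of the $\iota_j^*$ has $e\ne0$, and it commutes with $\rho(\zeta)$. By Lemma~\ref{lem:torus}(2) we get $a^6=1$, and hence $a^3=1$.

The element $\delta=\phi_1\phi_2^{-1}$ lies in $\ker(\chi)$, and
\[
\iota_1^*(\iota_2^*)^{-1}=\phi_1^2\phi_2^{-2}=(\phi_1\delta\phi_1^{-1})\,\delta .
\]
Therefore $e(\iota_1^*)-e(\iota_2^*)=(a^{-3}+1)\,e(\delta)=0$, a contradiction.
\end{proof}

We apply this to K3 surfaces in $(\PP^1)^3$, whose involutions are of the kind studied by Wehler \cite{Weh}, and to higher dimensional versions of Schoen's fibre products \cite{Scho}.

\begin{proposition}\label{prop:two}
Let $p=2$. For every $n\ge2$, there is a Calabi--Yau $n$-fold over $k$ that admits no extension.
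\end{proposition}

\begin{proof}
In each case we describe a family over an irreducible affine variety, whose general member is Calabi--Yau and carries the data of Lemma~\ref{lem:crit}. After base change to the perfection of the parameter ring, the cohomology of the family is a non-ordinary sphere with two involutions. Since $e$ commutes with base change, the inequality $e(\iota_1^*)\ne e(\iota_2^*)$ is an open condition. So it is enough to check it at one member, which may be singular.

\medskip\noindent
\emph{Case 1: $n\ge3$.} Put $Q_1=\PP^1$ and $Q_2=(\PP^1)^{n-2}$, and let $m_j$ be the product of the coordinates on $Q_j$. On $\PP^1_t\times Q_j$, let $\cL_j=\cO(1,2,\dots,2)$. Consider the double covers
\[
V_j\colon\quad y_j^2+a_jy_j=b_j,\qquad a_j\in H^0(\cL_j),\quad b_j\in H^0(\cL_j^2),
\]
subject to the linear condition that the coefficient of $m_j$ in $a_j$ lies in $k\cdot t$. Let $X=V_1\times_{\PP^1_t}V_2$, and let $\iota_j$ be the involution $y_j\mapsto y_j+a_j$.

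The pushforward of $\cO_X$ to $\PP^1_t\times Q_1\times Q_2$ is $\cO\oplus\cL_1^{-1}\oplus\cL_2^{-1}\oplus(\cL_1\cL_2)^{-1}$. The two middle summands have no cohomology, and the last is the canonical bundle. So $\omega_X$ is trivial and $A$ is an $n$-Moore algebra of rank one. Frobenius multiplies the generator $y_1y_2/(tm_1m_2)$ of $H^n(A)$ by the coefficient of $tm_1m_2$ in $a_1a_2$. This coefficient is zero by our condition.

A general $X$ is smooth. To see this, put $G_j=y_j^2+a_jy_j-b_j$. The sections $b_j$ generate $1$-jets, and the allowed sections $a_j$ have no base point. So at any given point, the values and differentials of $G_1$ and $G_2$ in their respective variables depend on the parameters through a surjective affine map. On $V_j$, the condition $dG_j=0$ has codimension $\dim V_j+1$. On $X$, the condition that $dG_1$ and $dG_2$ are both multiples of $dt$ has codimension $n+1$. For general parameters neither occurs, so $V_1$, $V_2$ and $X$ are smooth.

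For such an $X$, the quotient by $\iota_j$ is $\PP^1\times B_j$, where $B_1=V_2$ and $B_2=V_1\times(\PP^1)^{n-3}$. We have $\omega_{V_j}=\cO_{\PP^1_t}(-1)$, so Lemma~\ref{lem:sqrt} applies to both quotient maps. Moreover, $\omega_{B_j}$ differs from $\cO_{\PP^1_t}(-1)$ by the square of a line bundle on $B_j$. The functor $TH$ commutes with line bundles pulled back from $B_j$. Twisting it by a suitable one, we obtain $\Phi_j$ with
\[
\Phi_j^2\simeq\iota_j^*\zeta,\qquad\zeta=\cO_{\PP^1_t}(-1)[1].
\]
The functor $\zeta$ commutes with both $\iota_j^*$.

Finally, take $a_1=1$, $b_1=m_1^3$, $a_2=tm_2$ and $b_2=0$. Then $R\Gamma(V_1,\cO)=k$, and the fibre of $V_1$ over $t=0$ is the supersingular curve $E\colon y^2+y=m_1^3$. The scheme $X$ is the double cover $y^2+tm_2y=0$ of $V_1\times Q_2$. Apply Lemma~\ref{lem:susp}(1) to the cover $y^2+ty=0$ of $V_1$, and then apply Lemma~\ref{lem:susp}(2) once for each factor of $Q_2$. We find $A=S^{n-1}R\Gamma(E,\cO)$. Here $\iota_1$ acts through the involution of $E$, and $\iota_2$ acts through the flip. By Proposition~\ref{prop:flip}, $e(\iota_1^*)=0\ne e(\iota_2^*)$.

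\medskip\noindent
\emph{Case 2: $n=2$.} Let $X\subset(\PP^1)^3$ be defined by a nonzero form $f(u_0,u_1,u_2)$ of degree $(2,2,2)$ in which the monomial $u_0u_1u_2$ does not occur. In characteristic $2$, the middle coefficient of a binary quadratic form is $\mathrm{SL}_2$-invariant. So this linear system is stable under $\mathrm{SL}_2^3$. It generates $1$-jets at the origin, hence everywhere. Its general member is therefore a K3 surface.

Fix $j\in\{1,2\}$. Write $f=f_0+f_1u_j+f_2u_j^2$, and let $Z_j$ be the product of the other two factors. For every member of the family, the pushforward of $\cO_X$ to $Z_j$ is an extension of $\omega_{Z_j}$ by $\cO$, with basis $1$ and $y=f_2u_j$. It is thus the structure sheaf of the double cover
\[
y^2+f_1y=f_0f_2 .
\]
So the covering involution $\iota_j$ acts on $A$ throughout the family. Frobenius multiplies the standard generator of $H^2(A)=H^2(Z_j,\omega_{Z_j})$ by the coefficient of $u_0u_1u_2$ in $f$, which is zero. For general $f$, the forms $f_0,f_1,f_2$ have no common zero on $Z_j$, and $X$ is this double cover. As in Case 1, Lemma~\ref{lem:sqrt} gives $\Phi_j$ with $\Phi_j^2\simeq\iota_j^*[1]$, because $\omega_{\PP^1}$ is a square.

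Finally, take $f=g(u_0,u_1)\,u_2$, where $g$ is a general form of degree $(2,2)$ without the monomial $u_0u_1$. The same arguments show that $E=\{g=0\}$ is a smooth curve of genus one, and that Frobenius kills $H^1(E,\cO)$. For $j=1$, our double cover arises from $E\to\PP^1$ by the construction of Lemma~\ref{lem:susp}(2), so $e(\iota_1^*)=0$. For $j=2$ it is $y^2+gy=0$, so $e(\iota_2^*)\ne0$ by Lemma~\ref{lem:susp}(1) and Proposition~\ref{prop:flip}. As parameter space we take an affine open neighbourhood of this $f$ in the space of nonzero allowed forms.
\end{proof}

\subsection{K3 surfaces in odd characteristic}

\begin{proposition}\label{prop:odd}
Let $p$ be odd. A K3 surface $X$ as in Proposition~\ref{prop:exist} admits no extension.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:K3}. Let $g$ be the translation by $s$, and let $\iota$ be the involution $y\mapsto-y$. By Proposition~\ref{prop:formula}, $e(g^*)\ne0$.

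The derived subgroup of $\pi_0\Aut(A)$ lies in $\ker(\chi)$, so its second derived subgroup lies in $\ker(e)$. We will show that $g_*^2$ lies in the second derived subgroup of $\Aut\Perf(X)$. An extension would then give $2e(g^*)=0$, which is false.

The quotient $X/\iota$ is a $\PP^1$-bundle over $\PP^1$, and $\omega_X$ is trivial. By Lemma~\ref{lem:sqrt}, $T=\Cone(\pi^*\pi_*\to\id)$ is an autoequivalence. Its kernel is $\mathscr I_\Delta[1]$, where $\Delta\subset X\times_{\PP^1}X$ is the diagonal. Put
\[
a=g_*,\qquad b=\cO(s-s_0),\qquad\Theta=\cO(s_0).
\]
Let $G$ be the group generated by $a$, $b$, $\Theta$, $T$, $\iota^*$ and $\pi^*\cO(1)$. The last element generates a central subgroup $C$. We claim that in $G/C$ we have
\[
aT=Ta,\qquad b\Theta=\Theta b,\qquad a\Theta a^{-1}=b\Theta,\qquad ab=ba,\qquad Ta=b^{-1}Tb .
\]
The first three relations are immediate. The fourth holds because $b$ is translation invariant on the generic fibre and all fibres of $\pi$ are integral.

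For the fifth, note that $Ta$ has kernel $\mathscr I_\Gamma[1]$, where $\Gamma$ is the graph of $g$. On the generic fibre, $\Gamma-\Delta$ is the pullback of $s-s_0$ under the map $(v,w)\mapsto w-v$. Since $b$ has degree zero, $\cO(\Gamma-\Delta)\simeq\mathrm{pr}_1^*b^{-1}\otimes\mathrm{pr}_2^*b$ there. The threefold $X\times_{\PP^1}X$ is a divisor in $X\times X$ with isolated singularities, so it is normal. Its fibres over $\PP^1$ are integral, so its vertical Weil divisors are pulled back from $\PP^1$. Hence the reflexive sheaves $\mathscr I_\Gamma$ and $\mathscr I_\Delta\otimes\mathrm{pr}_1^*b\otimes\mathrm{pr}_2^*b^{-1}$ differ by a line bundle on $\PP^1$. This is the fifth relation.

The subgroup $N=\langle a,b\rangle$ of $G/C$ is thus a quotient of $\ZZ^2$, and
\[
T^{-1}aT=a,\qquad T^{-1}bT=a^{-1}b,\qquad\Theta a\Theta^{-1}=ab^{-1},\qquad\Theta b\Theta^{-1}=b .
\]
So $T^{-1}$ and $\Theta$ act on $N$ through an upper and a lower elementary matrix in $\mathrm{SL}_2(\ZZ)$. Their commutator $\gamma$ acts through a matrix of trace $3$, and $\gamma-1$ has determinant $-1$. It follows that $N=[\gamma,N]$. Using this once, we see that $N$ lies in the derived subgroup of $G/C$. Using it again, we see that $N$ lies in the second derived subgroup.

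We may therefore write $a=vc$, with $v$ in the second derived subgroup $G''$ and $c\in C$. Conjugation by $\iota^*$ preserves $G''$, fixes $c$ and inverts $a$. Hence
\[
a^2=a\,(\iota^*a\iota^*)^{-1}=v\,(\iota^*v\iota^*)^{-1}\in G''.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $n>2$ and $p>2$, the functor exists by \cite[Thm.~1.0.15]{MR}, or by Theorem~\ref{thm:main}(2). If $p=2$, apply Proposition~\ref{prop:two}. If $n=2$ and $p$ is odd, apply Proposition~\ref{prop:odd}.
\end{proof}

By Lemma~\ref{lem:TR}, it follows that the functor of Theorem~\ref{thm:class} is not faithful over $k$ when $n=2$ or $p=2$.

\end{document}
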